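\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Z}{\mathbb{Z}}

\title{Commensurability of Baumslag-Solitar groups via centralisers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short elementary proof of the commensurability classification of Baumslag-Solitar groups, due to Casals-Ruiz, Kazachkov and Zakharov. The main step is to count, using Britton's lemma, the centralisers of the powers of a single element.
\end{abstract}

\maketitle

\section{Introduction}

This paper is about the \emph{Baumslag-Solitar groups}
$$
BS(m,n)=\langle a,t \mid t^{-1}a^mt=a^n\rangle, \qquad m,n\in\Z\setminus\{0\},
$$
first studied in \cite{BS}. Interchanging $m$ and $n$, or negating both, does not change the group, so it is enough to consider $1\le |m|\le n$. We write $G_1\sim G_2$, and say that $G_1$ and $G_2$ are \emph{commensurable}, if some finite index subgroup of $G_1$ is isomorphic to a finite index subgroup of $G_2$.

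The first results on commensurability of these groups came from large scale geometry. Farb and Mosher \cite{FM} classified the solvable groups $BS(1,n)$, for which commensurability and quasi-isometry coincide. Whyte \cite{W} proved that the groups with $1<m<n$ form a single quasi-isometry class, and that those with coprime parameters are nevertheless pairwise non-commensurable. Levitt \cite{L2} later developed a covering theory for finite index subgroups of Generalised Baumslag-Solitar groups, that is, of fundamental groups of finite graphs of infinite cyclic groups.

The classification was completed by Casals-Ruiz, Kazachkov and Zakharov \cite{CKZ}. For $1<m<n$ their proof has two separate parts. When $m\nmid n$, it combines Levitt's covering theory with the theorem that reduced splittings of the groups involved are related by slide moves, see \cite{F1}. When $m\mid n$, it solves an isomorphism problem for finite index subgroups by means of the moves of Clay and Forester \cite{CF}. Forester \cite{F2} gave a much simpler proof of this second part. His invariant, the \emph{depth profile}, is the set of indices $[V:V\cap V^g]$, where $V$ is a fixed non-trivial elliptic subgroup and $g$ ranges over the hyperbolic elements of modulus $\pm1$. It is taken up to an equivalence relation on subsets of $\mathbb N$ that accounts for the choice of $V$. As far as we know, \cite{CKZ} with this substitution is the shortest proof so far. Depth profiles and slide moves are also used in the recent work \cite{T} on a related family.

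\bigskip

In this paper we prove the whole classification from Britton's lemma and two textbook facts about actions on trees. We need no deformation moves, no classification of finite index subgroups and no depth profiles. They give way to the following count, in which $C_H(x)$ denotes the centraliser of $x$ in $H$.

\begin{theorem}\label{count}
Let $1<m<n$, $d=\gcd(m,n)$ and $q=n/d$. Let $H$ be a finite index subgroup of $BS(m,n)$, let $x\in H$ be a non-trivial power of $a^d$, and let $\mu\ge 0$ be an integer. As $k$ runs over the positive divisors of $q^\mu$, the subgroup $C_H(x^k)$ takes exactly $\mu+1$ different values.
\end{theorem}

The answer depends neither on $H$ nor on $x$, and it is the same whether or not $m$ divides $n$. For instance, a commensuration between $BS(2,4)$ and $BS(2,8)$ would give an element $x$ whose powers $x,x^2,x^4$ have three different centralisers in the first group and only two in the second. In general, Theorem \ref{count} and the ratio $n/m$, known up to powers, determine $m/d$ and $n/d$. When $m\nmid n$, a count of vertices then determines $d$. This yields the theorem of \cite{CKZ}.

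\begin{theorem}\label{main}
For $i=1,2$ let $G_i=BS(m_i,n_i)$ with $1\le |m_i|\le n_i$. Then $G_1\sim G_2$ precisely when at least one of the following conditions is satisfied:
\begin{enumerate}
\item $|m_1|=|m_2|=1$, and $n_1=r^{k_1}$, $n_2=r^{k_2}$ for some positive integers $r,k_1,k_2$;
\item $|m_1|=|m_2|$ and $n_1=n_2$;
\item $|m_1|,|m_2|>1$, and $n_1/|m_1|$ and $n_2/|m_2|$ are the same integer.
\end{enumerate}
\end{theorem}

What is new here, to our knowledge, is Theorem \ref{count} and its use as a commensurability invariant. The closest earlier idea is the depth profile, which also detects $q$ through the action of hyperbolic elements of modulus one on powers of $a$. Centralisers of elliptic elements in Generalised Baumslag-Solitar groups are described in \cite[Section 3]{ACK}. The remaining ingredients are known in substance: we prove the forms we need and give credit where they appear. The isomorphism theorem of \cite{CKZ} is neither used nor reproved.

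\section{Preliminaries}\label{sec:prelim}

Our references are \cite{LS} for HNN-extensions and \cite{S} for Bass-Serre theory. In Sections \ref{sec:prelim}--\ref{sec:cent} we let $G=BS(m,n)$ with $1\le m\le n$; negative $m$ is dealt with in Lemma \ref{sign}. Put
$$
d=\gcd(m,n),\qquad p=m/d,\qquad q=n/d,\qquad \rho=q/p,\qquad b=a^d,
$$
so that $\gcd(p,q)=1$ and $t^{-1}b^pt=b^q$. Let $h\colon G\to\Z$ be the exponent sum in $t$. Let $K$ be the kernel of the homomorphism $G\to\Z/d\Z$ given by $a\mapsto1$, $t\mapsto0$. It has index $d$, and $K\cap\langle a\rangle=\langle b\rangle$.

A word
\begin{equation}\label{word}
a^{k_0}t^{\varepsilon_1}a^{k_1}\cdots t^{\varepsilon_r}a^{k_r},\qquad k_i\in\Z,\quad \varepsilon_i=\pm1,
\end{equation}
is \emph{reduced} if it has no subword $t^{-1}a^kt$ with $m\mid k$ and no subword $ta^kt^{-1}$ with $n\mid k$. Every element of $G$ is represented by a reduced word, and $a$ has infinite order. \emph{Britton's lemma} \cite[Section IV.2]{LS} says that a reduced word with $r\ge1$ does not represent an element of $\langle a\rangle$.

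\begin{remark}\label{solv}
If $m=1$, then $G=\Z[1/n]\rtimes\langle t\rangle$ is solvable. If $m>1$, then $t$ and $ata^{-1}$ generate a free group of rank two by Britton's lemma, so no finite index subgroup of $G$ is solvable.
\end{remark}

The group $G$ acts on its Bass-Serre tree $T$, preserving an orientation of the edges. The vertex stabilisers $G_v$ are the conjugates of $\langle a\rangle$. A generator of $G_v$ permutes the $m$ edges leaving $v$ in a single cycle, and likewise the $n$ edges entering $v$. An element or a subgroup is \emph{elliptic} if it fixes a vertex. Since the $G_v$ are cyclic, the elliptic subgroups are the cyclic subgroups generated by elliptic elements. We use two standard facts.
\begin{enumerate}
\item[(T1)] The translation length $\ell(g)=\min_v \operatorname{dist}(v,gv)$ is invariant under conjugation, and $\ell(g^i)=i\,\ell(g)$ for $i\ge1$; see \cite[I.6.4]{S}.
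\item[(T2)] If $H\le G$ and $E(H)$ is the subgroup generated by the elliptic elements of $H$, then $H/E(H)$ is isomorphic to the fundamental group of the graph $H\backslash T$; see \cite[I.5.4]{S}.
\end{enumerate}

The next lemma is a special case of the well-known fact that ellipticity is an algebraic property, see \cite{F1,L1}.

\begin{lemma}\label{elliptic}
Let $m<n$, let $H\le G$ have finite index, and let $\varphi$ be a homomorphism from $H$ to a Baumslag-Solitar group. If $z\in H$ is elliptic, then so is $\varphi(z)$.
\end{lemma}

\begin{proof}
Write $z=ca^kc^{-1}$ and choose $\mu\ge1$ with $u=ct^\mu c^{-1}\in H$. Then $u^{-1}z^{m^\mu}u=z^{n^\mu}$. Applying $\varphi$ and (T1) gives $m^\mu\ell(\varphi(z))=n^\mu\ell(\varphi(z))$, so $\ell(\varphi(z))=0$.
\end{proof}

\section{Finite index subgroups of $BS(m,n)$ when $m\nmid n$}

In this section we show that, if $p>1$, then $d$ can be read off from any finite index subgroup of $K$ together with its set of elliptic elements. The comparison of rank with the number of vertices is taken from \cite[Section 7]{CKZ}, where the invariance of the number of vertices is deduced from slide moves. We instead identify the vertices with the maximal elliptic subgroups. The observation on the order of $a$ in a finite quotient is standard, see for example \cite[Section 5]{CGLS}.

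\begin{lemma}\label{vertices}
Let $1<p<q$ and let $H\le K$ have finite index. Then the number $V$ of $H$-conjugacy classes of maximal elliptic subgroups of $H$ is finite and positive, and $H/E(H)$ is free of rank $(d-1)V+1$.
\end{lemma}

\begin{proof}
Let $M$ be the order of $a$ in the finite quotient of $G$ by the normal core of $H$. Being conjugate, $a^m$ and $a^n$ have the same order in this quotient. Hence $\gcd(M,m)=\gcd(M,n)$, and this number divides $d$.

Let $v$ be a vertex of $T$, let $H_v=H\cap G_v$ and $N=[G_v:H_v]$. Then $N\mid M$ because $H$ contains its core, and $d\mid N$ because $H\le K$. Therefore $\gcd(N,m)=\gcd(N,n)=d$. It follows that the edges leaving $v$ form $d$ orbits of $H_v$, each of size $p$, and the edges entering $v$ form $d$ orbits, each of size $q$.

Since $p,q>1$, the group $H_v$ fixes no edge at $v$, and hence no vertex other than $v$. So $H_v\le H_w$ implies $v=w$, and $v\mapsto H_v$ is an $H$-equivariant bijection from the vertices of $T$ to the maximal elliptic subgroups of $H$. Thus the finite connected graph $H\backslash T$ has $V$ vertices. As $d$ edges leave each of them, it has $dV$ edges, and (T2) finishes the proof.
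\end{proof}

\section{Centralisers in finite index subgroups}\label{sec:cent}

We now prove Theorem \ref{count}. The \emph{heights} of the word \eqref{word} are the numbers $s_0=0$ and $s_i=\varepsilon_1+\dots+\varepsilon_i$, $1\le i\le r$. If the word represents $g$, then $s_r=h(g)$. For an integer $j\ne0$ let
$$
I(j)=\{s\in\Z \mid j\rho^s\in\Z\}.
$$
Since $p$ and $q$ are coprime, for $s\ge0$ we have
\begin{equation}\label{interval}
s\in I(j)\iff p^s\mid j,\qquad\qquad -s\in I(j)\iff q^s\mid j.
\end{equation}
In particular, $I(j)$ is an interval of integers containing $0$. The following lemma is a version for words of the usual computation of stabilisers of segments in $T$, compare \cite[Section 3]{F2}.

\begin{lemma}\label{conj}
Let $j\neq 0$ and let $g$ be given by a reduced word \eqref{word}. If all heights of the word lie in $I(j)$, then $g^{-1}b^jg=b^{j\rho^{h(g)}}$. Otherwise $g^{-1}b^jg\notin\langle a\rangle$.
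\end{lemma}

\begin{proof}
Let $k\in\Z$ and $\varepsilon=\pm1$. If $k\rho^\varepsilon\in\Z$, then $t^{-\varepsilon}b^kt^\varepsilon=b^{k\rho^\varepsilon}$; if not, then the word $t^{-\varepsilon}b^kt^\varepsilon$ is reduced. Now conjugate $b^j$ by the letters of \eqref{word} in turn. Powers of $a$ have no effect, so while the heights stay in $I(j)$, the result after $t^{\varepsilon_i}$ is $b^{j\rho^{s_i}}$. This gives the first claim. If $s_i$ is the first height outside $I(j)$, then
$$
g^{-1}b^jg=w^{-1}\,t^{-\varepsilon_i}\,b^{j\rho^{s_{i-1}}}\,t^{\varepsilon_i}\,w,\qquad\text{where } w=a^{k_i}t^{\varepsilon_{i+1}}\cdots t^{\varepsilon_r}a^{k_r}.
$$
This word is reduced, so Britton's lemma gives the second claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{count}]
We first show that, for $b^j\in H\setminus\{1\}$, the subgroup $C_H(b^j)$ and the interval $I(j)$ determine each other. Since $\rho\ne1$, Lemma \ref{conj} says that a reduced word commutes with $b^j$ if and only if its last height is $0$ and all its heights lie in $I(j)$. So $I(j)$ determines $C_H(b^j)$. Conversely, for each $s\ne0$ choose $N\ge1$ such that
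$$
g_s=(t^sat^{-s}a)^N\in H.
$$
This word is reduced because $m,n>1$. Its last height is $0$, and its heights are the integers from $0$ to $s$. Hence $s\in I(j)$ if and only if $g_s\in C_H(b^j)$, and so $C_H(b^j)$ determines $I(j)$.

It remains to count the intervals $I(jk)$, where $x=b^j$ and $k\mid q^\mu$. Such a $k$ is coprime to $p$, so by \eqref{interval} all these intervals have the same non-negative part. Since $q>1$, the interval $I(j)$ has a least element $-e$. By \eqref{interval} the least element of $I(jq^i)$ is $-e-i$ for $i\ge0$, and
$$
I(j)\subseteq I(jk)\subseteq I(jq^\mu).
$$
Thus the intervals that occur are exactly the $\mu+1$ distinct intervals $I(jq^i)$, $0\le i\le\mu$.
\end{proof}

\section{Commensurable pairs of Baumslag-Solitar groups}

The two lemmas below are those of \cite[Section 6]{CKZ}. We verify them directly on presentations. Each subgroup is the kernel of a map onto a finite cyclic group that sends one generator to $1$ and the others to $0$. Its presentation is given by the Reidemeister-Schreier method \cite[Section II.4]{LS}, with powers of that generator as the transversal.

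\begin{lemma}\label{sign}
$BS(m,n)\sim BS(-m,n)$ for all non-zero $m,n$.
\end{lemma}

\begin{proof}
The kernel of the map $BS(m,n)\to\Z/2\Z$ with $t\mapsto1$ is
$$
\langle a,c,s \mid a^m=c^n,\ s^{-1}c^ms=a^n\rangle,\qquad\text{where } c=tat^{-1},\ s=t^2.
$$
Substituting $c^{-1}$ for $c$ turns this into the same presentation with $-m$ in place of $m$.
\end{proof}

\begin{lemma}\label{mult}
$BS(k,kq)\sim BS(l,lq)$ for all $k,l\ge2$ and $q\ge1$.
\end{lemma}

\begin{proof}
The kernel of the map $BS(k,kq)\to\Z/k\Z$ with $a\mapsto1$ is
$$
P_k=\langle x,t_0,\dots,t_{k-1}\mid t_i^{-1}xt_i=x^q,\ 0\le i\le k-1\rangle,
$$
where $x=a^k$ and $t_i=a^ita^{-i}$. So it is enough to embed $P_k$ in $P_2$ with finite index. Given the relation $t_0^{-1}xt_0=x^q$, the relation $(ut_0)^{-1}x(ut_0)=x^q$ is equivalent to $[x,u]=1$. Hence
$$
P_2\cong\langle x,t,u\mid t^{-1}xt=x^q,\ [x,u]=1\rangle.
$$
The kernel of the map from this group to $\Z/(k-1)\Z$ with $u\mapsto1$ is
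$$
\langle x,t_0,\dots,t_{k-2},w\mid t_i^{-1}xt_i=x^q,\ 0\le i\le k-2,\ [x,w]=1\rangle,
$$
where now $t_i=u^itu^{-i}$ and $w=u^{k-1}$. Replacing the generator $w$ by $t_{k-1}=wt_0$ gives the presentation of $P_k$.
\end{proof}

\section{Proof of the main result}

We are ready to prove Theorem \ref{main}. Conditions (1)--(3) involve $m_i$ only through $|m_i|$, so by Lemma \ref{sign} we may assume that $m_1,m_2>0$. We use the notation of Section \ref{sec:prelim} for $G_i$, with the subscript $i$.

Each condition implies $G_1\sim G_2$. For (1), the subgroup $\Z[1/r]\rtimes\langle t^k\rangle$ has index $k$ in $BS(1,r)$ and is isomorphic to $BS(1,r^k)$, as $\Z[1/r^k]=\Z[1/r]$. For (2) the groups are equal, and (3) is Lemma \ref{mult}.

Conversely, let $\varphi\colon H_1\to H_2$ be an isomorphism between finite index subgroups $H_i\le G_i$. Restricting $\varphi$ to $K_1\cap\varphi^{-1}(H_2\cap K_2)$, we may assume that $H_i\le K_i$. By Remark \ref{solv}, either $m_1=m_2=1$ or $m_1,m_2>1$. Thus if $m_1=n_1$ and $m_2=n_2$, then (2) or (3) holds. By symmetry we may now assume that $m_1<n_1$.

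\smallskip
\emph{Step 1: the ratios.} This is the usual argument with the modular homomorphism, see \cite{L1,CKZ}. Choose a non-trivial power $x$ of $b_1$ in $H_1$, and $\mu\ge1$ with $t_1^\mu\in H_1$. By Lemma \ref{elliptic}, the element $y=\varphi(x)\in K_2$ is elliptic, so it is conjugate in $G_2$ to a non-trivial power of $b_2$. Since $K_2$ is normal, we may compose $\varphi$ with a conjugation and assume that $y$ is itself such a power. Put $g=\varphi(t_1^\mu)$ and $\nu=h_2(g)$. From $t_1^{-\mu}x^{p_1^\mu}t_1^\mu=x^{q_1^\mu}$ we get
$$
g^{-1}y^{p_1^\mu}g=y^{q_1^\mu},
$$
so $\rho_1^\mu=\rho_2^\nu$ by Lemma \ref{conj}. As $\rho_1>1$ and $\rho_2\ge1$, it follows that $m_2<n_2$ and $\nu\ge1$. Comparing fractions in lowest terms,
\begin{equation}\label{powers}
p_1^\mu=p_2^\nu,\qquad q_1^\mu=q_2^\nu.
\end{equation}
If $m_1=m_2=1$, then $n_1^\mu=n_2^\nu$, and (1) holds by unique factorisation. So assume that $m_1,m_2>1$.

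\smallskip
\emph{Step 2: the centralisers.} For every $k$, the isomorphism $\varphi$ takes $C_{H_1}(x^k)$ to $C_{H_2}(y^k)$. Let $k$ run over the positive divisors of $q_1^\mu=q_2^\nu$. By Theorem \ref{count}, the first centraliser takes $\mu+1$ values and the second takes $\nu+1$. Hence $\mu=\nu$, and \eqref{powers} gives $p_1=p_2$ and $q_1=q_2$. If $p_1=1$, then (3) holds. So assume that $p_1>1$.

\smallskip
\emph{Step 3: the vertices.} By Lemma \ref{elliptic}, both $\varphi$ and $\varphi^{-1}$ preserve elliptic elements. Therefore $H_1$ and $H_2$ have the same number $V$ of conjugacy classes of maximal elliptic subgroups, and $H_1/E(H_1)\cong H_2/E(H_2)$. Lemma \ref{vertices} gives $(d_1-1)V+1=(d_2-1)V+1$ with $0<V<\infty$, so $d_1=d_2$. Hence $m_1=m_2$ and $n_1=n_2$, which is (2). Theorem \ref{main} is proved. \qed

\end{document}
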